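# A short proof of Rajala's refinement theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajala proved that every exhaustion of a countably connected domain has a refinement whose Koebe maps converge to a conformal map onto a circle domain. This contains the existence part of the He–Schramm uniformization theorem. We derive Rajala's theorem from Koebe's theorem for finitely connected domains, using one compactness argument and one length–area inequality. The proof needs neither transfinite induction nor modulus estimates.

## 1. Introduction

For a domain $G\subset\hat{\mathbb C}$, let $\mathcal C(G)$ be the set of components of $\hat{\mathbb C}\setminus G$. Call a set *round* if it is a closed disk or a point. The domain $G$ is a *circle domain* if every element of $\mathcal C(G)$ is round. It is *countably connected* if $\mathcal C(G)$ is at most countable. Conformal maps are always injective.

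An *exhaustion* of a domain $D$ is an increasing sequence of domains $(D_n)_{n\ge1}$ with union $D$, each bounded by finitely many disjoint Jordan curves in $D$. An exhaustion $(G_j)$ is a *refinement* of $(D_n)$ if every $H\in\mathcal C(G_j)$ belongs to $\mathcal C(D_n)$ for some $n=n(H)\ge j$.

Fix distinct points $a_0,a_1,a_2\in D_1$. By Koebe's theorem, every finitely connected domain containing these points has a unique conformal map onto a circle domain that fixes them. We call it the *Koebe map* of that domain.

**Theorem** (Rajala [9, Theorem 1.3]). *Every exhaustion of a countably connected domain $D\subset\hat{\mathbb C}$ has a refinement whose Koebe maps converge, locally uniformly in $D$, to a conformal map of $D$ onto a circle domain.*

### Previous results

He and Schramm [2] proved that every countably connected domain is conformally equivalent to a circle domain, uniquely up to Möbius transformations. Schramm [10] gave a shorter existence proof using transboundary extremal length. Both proofs use transfinite induction. See [5] for a survey.

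Rajala [9] proved the Theorem and showed that it fails if one does not refine. His is the only proof of the Theorem that I know of. In the numbering of the arXiv version, it consists of:

- a transfinite induction, with refinements glued at limit ordinals (Proposition 2.2);
- a refinement adapted to each single component (Lemma 2.6);
- an upper bound for transboundary modulus, using annuli at many scales and three classes of components (Lemma 2.7);
- a separation argument and a lower bound for transboundary modulus (§2.3).

Ntalampekos and Rajala [6] showed that a domain already known to be conformally equivalent to a circle domain has *some* exhaustion whose Koebe maps converge to a map onto a circle domain. A recent preprint of OpenAI [8] announces that every domain is conformally equivalent to a circle domain, by a much longer argument. Neither statement concerns refinements of a prescribed exhaustion. We use none of these uniformization results.

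### What is new

The contribution is the proof. To show that a limit map $f$ has a circle domain as its image, one wants the approximating domains to fit $D$ tightly *as seen in $f(D)$*. This looks circular, because $f$ depends on those domains. In [9] the circularity is resolved by transfinite induction, with new limit maps at each stage.

We instead choose $f$ first. Lemma 1 uses compactness to produce a single map $f$ that is the limit along arbitrarily fine refinements. The refinement can then be fitted to $f(D)$ without changing $f$.

Lemma 2 then shows that $f(D)$ is a circle domain. It replaces both modulus bounds by one application of the Cauchy–Schwarz inequality at a fixed scale. The small quantity is essentially the area of $U\setminus p$, where $U$ is a shrinking neighborhood of a complementary component $p$.

Several ingredients are borrowed. Measuring a path by its length plus the diameters of the components it crosses is Schramm's idea [10]. Isolated components are used in [2, 9, 10]. Comparing a component with a limit disk, and enclosing components with summable errors, both occur in [9]. The gauges below are modeled on those of the Henstock–Kurzweil integral. A different selection argument over possible limit maps, based on second countability, appears in [8].

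## 2. Classical facts and notation

We use the following three facts.

**(K) Koebe's theorem**, as stated above; see [3] or [1, Theorem 15.7.9].

**(N) Normality.** Let $(G_j)$ be an exhaustion of $D$, and let $h_j$ be conformal maps on $G_j$ that fix three given points. Then a subsequence converges locally uniformly in $D$, in the spherical metric, to a conformal map. This follows from the theorems of Montel and Hurwitz; see also [4, §II.5].

**(T) Plane topology.** The domains bounded by finitely many disjoint Jordan curves are exactly the complements of finite unions of disjoint closed Jordan regions.

A conformal map $h$ of $G$ onto $G'$ extends to a homeomorphism between the spaces obtained from $\hat{\mathbb C}$ by collapsing each complementary component to a point; see [7, §3]. Thus $h$ induces a bijection $\hat h:\mathcal C(G)\to\mathcal C(G')$, and $h(w)$ approaches $\hat h(q)$ as $w$ approaches $q$.

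The extension takes the two sides of a Jordan curve $J\subset G\cap\mathbb C$ to the two sides of $h(J)$. So if $h(\infty)=\infty$, a point of $G$ or an element of $\mathcal C(G)$ lies inside $J$ exactly when its image lies inside $h(J)$.

### Holes

After conjugating by a Möbius transformation, we assume that $a_0=\infty$. Distances, diameters and areas are Euclidean.

Given an exhaustion $(D_n)$ of $D$ with $\infty\in D_1$, we call the elements of $\mathcal C(D_n)$ *holes of level $n$*. They are closed Jordan regions in $\mathbb C$ with boundary in $D$. We reserve the word *component* for elements of $\mathcal C(D)$. For a component $q$, let $q[n]$ be the hole of level $n$ that contains $q$.

**(H1)** If two holes meet, the one of higher or equal level is contained in the other. A component that meets a hole lies in its interior.

**(H2)** The holes $q[n]$ decrease, and $\bigcap_n q[n]=q$. Hence $\operatorname{diam}q[n]\to\operatorname{diam}q$, and two distinct components lie in disjoint holes at all high levels.

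Property (H1) follows from connectedness. For (H2), note that $\bigcap_n q[n]$ is a continuum that contains $q$ and misses $D$.

## 3. Choosing the limit before the refinement

Fix an exhaustion $(D_n)$ of $D$. A *gauge* is any function $\mu:\mathcal C(D)\to\{1,2,\dots\}$. Gauges are ordered pointwise.

**Lemma 1.** *There is a conformal map $f$ on $D$ with the following property. For every gauge $\mu$ there is a refinement $(G_j)$ of $(D_n)$ such that*

1. *the Koebe maps of the $G_j$ converge locally uniformly to $f$;*
2. *every hole of every $G_j$ has the form $q[n]$, with $q\in\mathcal C(D)$ and $n\ge\mu(q)$.*

*Proof.* For a gauge $\nu$, put
$$
G(\nu)=\hat{\mathbb C}\setminus\bigcup_{q\in\mathcal C(D)}q[\nu(q)].
$$
The interiors of the holes $q[\nu(q)]$ cover the compact set $\hat{\mathbb C}\setminus D$. Choose a finite subcover, and let $N$ bound its levels. By (H1), every $q[\nu(q)]$ with $\nu(q)>N$ lies in one of the chosen holes. There are only finitely many holes of level at most $N$, and any two are nested or disjoint. So $G(\nu)$ is the complement of finitely many disjoint holes of the form $q[\nu(q)]$. It is therefore a finitely connected domain, and $D_1\subset G(\nu)\subset D$. Let $f_\nu$ be its Koebe map.

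Let $Z$ be a countable dense subset of $D_1$. The product space $\hat{\mathbb C}^Z$ is compact and metrizable; fix a metric $d$ on it. For each gauge $\mu$ let
$$
T_\mu=\overline{\{\,f_\nu|_Z:\ \nu\ge\mu\,\}}\subset\hat{\mathbb C}^Z .
$$
These sets are nonempty and compact, and $T_{\max(\mu,\mu')}\subset T_\mu\cap T_{\mu'}$. By the finite intersection property, some point $x$ belongs to every $T_\mu$. Fix such an $x$.

Now let $\mu$ be given. Put $\nu_0=\mu$. Since $x\in T_{\nu_{j-1}+1}$, we can successively choose gauges $\nu_j$ with
$$
\nu_j\ge\nu_{j-1}+1,\qquad d(f_{\nu_j}|_Z,\,x)<1/j .
$$
The domains $G_j=G(\nu_j)$ increase. Since $\nu_j\ge\mu+j$, we have $D_j\subset G_j\subset D$, and $(G_j)$ is a refinement with property 2.

By (N), every subsequence of $(f_{\nu_j})$ has a further subsequence converging to a conformal map on $D$ whose restriction to $Z$ is $x$. By the identity theorem there is only one such map $f$. Hence $f_{\nu_j}\to f$. The map $f$ is determined by $x$, so it does not depend on $\mu$. ∎

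## 4. A criterion for circle domains

**Lemma 2.** *Let $(\Omega_j)$ be an exhaustion of a countably connected domain $\Omega$, with $\infty\in\Omega_1$. Let $g_j$ be conformal maps of $\Omega_j$ onto circle domains, fixing $\infty$ and converging to the identity locally uniformly in $\Omega$. Suppose that there is a summable function $\varepsilon:\mathcal C(\Omega)\to[0,\infty)$ such that every hole $H$ of every $\Omega_j$ contains a component $q\in\mathcal C(\Omega)$ with*
$$
(\operatorname{diam}H)^2\le(\operatorname{diam}q)^2+\varepsilon(q).\tag{1}
$$
*Then $\Omega$ is a circle domain.*

*Proof.* In this proof, holes and the notation $q[n]$ refer to the exhaustion $(\Omega_n)$. Suppose that some component is not round.

**Step 1: an isolated non-round component.** We claim that some hole contains exactly one non-round component.

Otherwise, by (H2), every hole containing a non-round component contains two disjoint holes of higher level with the same property. Iterating gives an infinite binary tree of holes. The intersection along each branch is nonempty and misses $\Omega$, so it contains a component by (H1). Different branches give different components. There are uncountably many branches, which is a contradiction.

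So we can fix a non-round component $p$ and a level $m$ such that all other components in $p[m]$ are round.

**Step 2: two area bounds.** For $j\ge n\ge m$, let $\mathcal H_{n,j}$ be the set of holes of level $j$ contained in $p[n]$, other than $p[j]$. Put
$$
E_n=\frac4\pi\operatorname{area}\big(p[n]\setminus p\big)+\sum_{q\subset p[n],\ q\ne p}\varepsilon(q).
$$
By (H2) and dominated convergence, $E_n\to0$.

The components that (1) assigns to the holes in $\mathcal H_{n,j}$ are distinct and lie in $p[n]\setminus p$. They are therefore round, so each satisfies $(\operatorname{diam}q)^2=\frac4\pi\operatorname{area}q$. They are also disjoint from $p[n]\cap\Omega_j$. Hence
$$
\operatorname{area}\big(p[n]\cap\Omega_j\big)+\sum_{H\in\mathcal H_{n,j}}(\operatorname{diam}H)^2\le E_n.\tag{2}
$$

Fix a bounded open disk $\Delta\supset p[m]$, and let $M$ be its diameter. Let $B_j$ be the disk $\hat g_j(p[j])$. For fixed $n\ge m$ and all large $j$, the curve $\partial p[n]$ lies in $\Omega_j$ and its image under $g_j$ lies in $\Delta$. By (T), the pairwise disjoint sets
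$$
g_j\big(p[n]\cap\Omega_j\big),\qquad B_j,\qquad \hat g_j(H)\quad(H\in\mathcal H_{n,j})
$$
lie inside or on the curve $g_j(\partial p[n])$, and hence in $\Delta$. The sets $\hat g_j(H)$ are round, so for these $j$,
$$
\int_{p[n]\cap\Omega_j}|g_j'|^2\,dA+\sum_{H\in\mathcal H_{n,j}}\big(\operatorname{diam}\hat g_j(H)\big)^2\le\frac4\pi\operatorname{area}\Delta=M^2.\tag{3}
$$

**Step 3: a limit disk.** The disks $B_j$ eventually lie in $\Delta$. From now on, let $j\to\infty$ through a fixed set of indices along which their centers and radii converge. Let $B$ be the limiting round set.

We have $B\subset p$. Indeed, let $w\in\mathbb C\setminus p$. Choose $n\ge m$ and a closed disk $V$ centered at $w$ that misses $p[n]$. Since $g_j\to\mathrm{id}$ uniformly on $\partial p[n]$, for large $j$ the curve $g_j(\partial p[n])$ has winding number zero about every point of $V$. The disk $B_j$ lies inside this curve, so it misses $V$. Thus $w\notin B$.

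Since $p$ is not round, $B\ne p$. Let $z$ be a point of $p$ farthest from the center of $B$. Then $z\notin B$ and $z\in\partial p\subset\overline\Omega$. Fix $\delta>0$ with
$$
2\delta<\min\{\operatorname{dist}(z,B),\ \operatorname{diam}p\}.
$$
For $0<r<\delta$, let $S_r$ be the circle with center $z$ and radius $r$. The connected sets $p$ and $\Omega$ each have points on both sides of $S_r$, so $S_r$ meets both of them.

**Step 4: length and area.** Fix $n\ge m$. For $j\ge n$ and $0<r<\delta$, put
$$
L_j(r)=\int_{S_r\cap p[n]\cap\Omega_j}|g_j'|\,ds+\sum_{\substack{H\in\mathcal H_{n,j}\\ H\cap S_r\ne\emptyset}}\operatorname{diam}\hat g_j(H).
$$

Fix $r$. Follow $S_r$ from a point of $p$ to a point of $\Omega$, stopping earlier if we reach $\partial p[n]\subset\Omega$. This gives an arc $\gamma\subset S_r\cap p[n]$ joining $p$ to a point $w\in\Omega$. Neither $\gamma$ nor $w$ depends on $j$. We claim that, once $w\in\Omega_j$,
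$$
\operatorname{dist}\big(g_j(w),B_j\big)\le L_j(r).\tag{4}
$$

To see this, orient $\gamma$ from $w$ and cut it off at its first point in $p[j]$. Any other hole of level $j$ that it meets belongs to $\mathcal H_{n,j}$, by (H1). Walk along the arc, and on meeting such a hole $H$, jump to the last point of the arc in $H$. Each hole is used at most once, and between the jumps we traverse finitely many disjoint arcs in $\Omega_j$. By (T), the images of these arcs and the disks $\hat g_j(H)$ of the holes used form a chain from $g_j(w)$ to $B_j$. The triangle inequality gives (4).

Since $g_j(w)\to w$ and $B_j\to B$, inequality (4) yields
$$
\liminf_{j}L_j(r)\ge\operatorname{dist}(w,B)\ge\operatorname{dist}(z,B)-r>\delta.\tag{5}
$$

On the other hand, the radii $r$ for which $S_r$ meets a given hole $H$ form an interval of length at most $\operatorname{diam}H$. Integrate in polar coordinates about $z$, and apply the Cauchy–Schwarz inequality with (2) and (3). For all large $j$ this gives
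$$
\int_0^\delta L_j(r)\,dr\le\int_{p[n]\cap\Omega_j}|g_j'|\,dA+\sum_{H\in\mathcal H_{n,j}}\operatorname{diam}H\cdot\operatorname{diam}\hat g_j(H)\le M\sqrt{E_n}.
$$
By (5) and Fatou's lemma, $\delta^2\le M\sqrt{E_n}$. But $\delta$ and $M$ do not depend on $n$, and $E_n\to0$. This is a contradiction. ∎

## 5. Proof of the Theorem

Let $(D_n)$ be an exhaustion of a countably connected domain $D$. Take $f$ from Lemma 1 and put $\Omega=f(D)$. Then $f(\infty)=\infty$, and $\Omega$ is countably connected.

By (T), $f$ carries $(D_n)$ and each of its refinements to an exhaustion of $\Omega$. A hole bounded by a curve $J$ corresponds to the hole bounded by $f(J)$. For $q\in\mathcal C(D)$, let $R_n(q)$ be the closed Jordan region in $\mathbb C$ bounded by $f(\partial q[n])$. This is the hole of $f(D_n)$ that contains $\hat f(q)$. By (H2), the sets $R_n(q)$ decrease to $\hat f(q)$.

Enumerate $\mathcal C(D)$ as $q_1,q_2,\dots$, and choose a gauge $\mu$ so that
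$$
\big(\operatorname{diam}R_n(q_k)\big)^2\le\big(\operatorname{diam}\hat f(q_k)\big)^2+2^{-k}\qquad\text{for all }n\ge\mu(q_k).
$$
For this gauge, Lemma 1 provides a refinement $(G_j)$ whose Koebe maps $f_j$ converge to the same map $f$. Put
$$
\Omega_j=f(G_j),\qquad g_j=f_j\circ f^{-1}|_{\Omega_j}.
$$
Then $g_j$ maps $\Omega_j$ conformally onto a circle domain, fixes $\infty$, and converges to the identity locally uniformly in $\Omega$.

By property 2 of Lemma 1, every hole of $\Omega_j$ has the form $R_n(q_k)$ with $n\ge\mu(q_k)$. So (1) holds with $\varepsilon(\hat f(q_k))=2^{-k}$. By Lemma 2, $f(D)=\Omega$ is a circle domain. ∎

Every domain has an exhaustion, so this also proves the existence part of the He–Schramm theorem. The uniqueness part is neither used nor reproved here.
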